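\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[textwidth=13.5cm, textheight=21cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\A}{\mathsf A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\SpO}{\mathrm{Sp}^{\mathcal O}}
\newcommand{\SpS}{\mathrm{Sp}^{\Sigma}}
\newcommand{\GSp}{G\text{--}\mathrm{Sp}^{\mathcal O}}
\newcommand{\NSp}{N\text{--}\mathrm{Sp}^{\mathcal O}}
\newcommand{\LG}{L_{e\bS_\bQ}(\GSp)}
\newcommand{\md}{\text{--}\mathrm{mod}}

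\begin{document}
\title[Rational $G$--spectra over an exceptional subgroup]{A short proof of the algebraic model for rational $G$--spectra over an exceptional subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\k{e}dziorek proved that rational $G$--spectra over an exceptional subgroup $H$ of a compact Lie group $G$ are modelled, together with their smash product, by chain complexes of representations of the Weyl group $W$ of $H$. We give a shorter proof. Its equivariant part is a single adjunction, between $G/H_+\wedge_W-$ and $H$--fixed points. One calculation on cells shows that this adjunction is a Quillen pair, that it is a Quillen equivalence and that it is symmetric monoidal.
\end{abstract}
\providecommand{\k}{\c}\renewcommand{\k}{\c}
\maketitle
\tableofcontents

\section{Introduction}

\paragraph{\textbf{Rational $G$--spectra over one subgroup}}
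Let $G$ be a compact Lie group. An idempotent $e$ of the rational Burnside ring cuts out a summand $e\bS_\bQ$ of the rational sphere spectrum, and with it a direct factor of the homotopy theory of rational $G$--spectra. This factor is presented by the Bousfield localization $\LG$ of orthogonal $G$--spectra. For an \emph{exceptional} subgroup $H$ (Definition \ref{defn:exceptional}) there is an idempotent supported on the conjugacy class of $H$ alone, and the localization is then called the category of \emph{rational $G$--spectra over $H$}. Every subgroup of a finite group is exceptional. So are, for example, the icosahedral subgroup of $SO(3)$ and $SO(3)$ itself.\\

\paragraph{\textbf{Main result}}
We give a new proof of the main theorem of \cite{Ked}.

\begin{thm}[K\c{e}dziorek]\label{thm:main}
Let $H$ be an exceptional subgroup of a compact Lie group $G$, and let $W=N_GH/H$. Then the category of rational $G$--spectra over $H$ and the category $\Ch(\bQ[W]\md)$, with its projective model structure, are connected by a zig-zag of symmetric monoidal Quillen equivalences.
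\end{thm}

\begin{cor}\label{cor:finite}
For a finite group $G$, such a zig-zag connects the category of all rational $G$--spectra to
\[
\prod_{(H)}\Ch(\bQ[N_GH/H]\md),
\]
where the product runs over the conjugacy classes of subgroups of $G$.
\end{cor}

We pass between $G$--spectra and ordinary rational spectra with a $W$--action in one step:
\begin{equation}\label{eq:adjunction}
\xymatrix@C=6pc{
\SpO_\bQ[W]\ \ar@<+1ex>[r]^-{\Lambda\,=\,G/H_+\wedge_W-} & \ \LG. \ar@<+0.5ex>[l]^-{(-)^H}
}
\end{equation}
The weak equivalences on the right are detected by rational geometric $H$--fixed points. Geometric fixed points undo $\Lambda$, because $(G/H)^H=W$, and on fibrant objects they agree with $(-)^H$. These two facts give the condition in the definition of a Quillen equivalence. The functor $\Lambda$ does not usually preserve smash products up to isomorphism. It does preserve them up to weak equivalence, because $(G/H\times G/H)^H=W\times W$, and this is what the theorem requires.\\

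\paragraph{\textbf{Existing work}}
For finite $G$, the homotopy category was determined by Greenlees and May \cite[Appendix A]{GM}. Schwede and Shipley obtained Quillen equivalences by Morita theory \cite[Example 5.1.2]{SSMorita}, and Barnes treated smash products \cite{BarnesFinite}.

The closest work is \cite{Ked}, whose method is surveyed in \cite{BK}. In place of \eqref{eq:adjunction} it has three Quillen equivalences. The first is restriction to $N_GH$; it needs a study of how idempotents restrict, a further localization and a computation with compact generators. The second is inflation from genuine $W$--spectra, and is deduced from a Quillen equivalence of Greenlees and Shipley \cite{GS}. The third is a change of universe. Our proof uses none of these equivalences, no intermediate model category of $N_GH$--spectra or genuine $W$--spectra, and no generators for the localized category. The first equivalence, which is the central result of \cite{Ked}, comes out as a consequence (Corollary \ref{cor:strong}). The non-equivariant end of the argument is unchanged: as in \cite{Ked}, we quote Shipley's comparison of rational spectra with chain complexes \cite{Shipley} and add an action of $W$.

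The use of geometric fixed points to study $G$--spectra one subgroup at a time is classical. That they undo inflation, and agree with categorical fixed points on suitably concentrated spectra, goes back to \cite[II.9]{LMS}. Wimmer \cite{Wimmer} uses them to obtain symmetric monoidal equivalences of $\infty$--categories for families of finite subgroups. The piece belonging to an arbitrary closed subgroup is described, again $\infty$--categorically, by Ayala, Mazel-Gee and Rozenblyum \cite{AMGR} and by Balchin, Barthel and Greenlees \cite{BBG}. To turn such statements into zig-zags of monoidal Quillen equivalences one needs a further comparison theorem; see \cite{Arakawa} for combinatorial model categories. Greenlees \cite{Greenlees} gives Quillen equivalences for larger blocks with finite Weyl groups, using adelic diagrams and Morita theory. Finally, \eqref{eq:adjunction} is the topological counterpart of the adjunction given by evaluating a Mackey functor at $G/H$ \cite[Section 4]{BK}. Our contribution is the observation that \eqref{eq:adjunction} is by itself a symmetric monoidal Quillen equivalence, and the direct proof of this.\\

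\paragraph{\textbf{Outline of the paper}}
Section \ref{section:subgroups} finds the support of the idempotent of an exceptional subgroup. Section \ref{section:spectra} uses this to describe the weak equivalences and the fibrant objects over $H$. Section \ref{section:adjunction} treats the adjunction \eqref{eq:adjunction}, and Section \ref{section:monoidal} passes to chain complexes.\\

\paragraph{\textbf{Notation}}
Subgroups are closed. We write $N=N_GH$ and $W=N/H$, and $\cC[W]$ for the category of objects of $\cC$ with a left $W$--action.

A Quillen pair $(F,U)$ between symmetric monoidal model categories is \emph{symmetric monoidal} if $U$ is lax symmetric monoidal and the induced maps
\[
F(A\otimes B)\lra FA\otimes FB \qquad\text{and}\qquad F(\mathbf 1^c)\lra F(\mathbf 1)\lra\mathbf 1
\]
are weak equivalences, for $A$ and $B$ cofibrant and $\mathbf 1^c\to\mathbf 1$ a cofibrant replacement of the unit. This is the symmetric version of a weak monoidal Quillen pair \cite[Definition 3.6]{SSMonoidal}. The pair is \emph{strong} if $F$ is strong symmetric monoidal. The theorem of \cite{Ked} is also meant in the weak sense, since its zig-zag contains the Dold--Kan step of \cite{Shipley}, which is not strong.

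\section{Exceptional subgroups}\label{section:subgroups}

The Burnside ring $\A(G)\cong\pi_0^G(\bS)$ is additively generated by the classes of the orbits $G/L$. Each subgroup $K\leq G$ gives a ring homomorphism
\[
d_K\colon \A(G)\otimes\bQ\lra\bQ,\qquad d_K[G/L]=\chi\big((G/L)^K\big).
\]
On a stable self-map of the sphere, $d_K$ is the degree on $K$--fixed points. By a theorem of tom Dieck, an element of $\A(G)\otimes\bQ$ is determined by the values of $d_K$ for the subgroups $K$ with finite Weyl group. See \cite[Chapters 5 and 8]{tD} or \cite[V.1--2]{LMS}. In these terms the definition in \cite{Ked} reads as follows.

\begin{defn}\label{defn:exceptional}
A subgroup $H\leq G$ is \emph{exceptional} if
\begin{enumerate}
\item its Weyl group $W$ is finite;
\item there is an idempotent $e\in\A(G)\otimes\bQ$ such that, for $K$ with finite Weyl group, $d_K(e)$ is $1$ when $K$ is conjugate to $H$ and $0$ otherwise;
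\item no quotient group of $H$ is a non-trivial torus.
\end{enumerate}
\end{defn}

From now on $H$ is exceptional and $e$ is its idempotent. The next lemma is a standard argument with the Burnside ring.

\begin{lem}\label{lem:support}
If $K\leq G$ is any subgroup with $d_K(e)\neq0$, then $K$ is conjugate to $H$.
\end{lem}
\begin{proof}
Put $K_0=K$. As long as $N_GK_j/K_j$ is infinite, choose a circle in it and let $K_{j+1}$ be the preimage of that circle in $N_GK_j$. The dimension increases at each step, so we reach a subgroup $K_r$ with finite Weyl group. A closed manifold with a smooth circle action has the same Euler characteristic as its fixed set. Applying this to $K_{j+1}/K_j$ acting on $(G/L)^{K_j}$ gives $d_{K_j}=d_{K_{j+1}}$. Hence $d_{K_r}(e)\neq0$, and $K_r$ is conjugate to $H$ by (2). By (3) it has no circle quotient, so $r=0$.
\end{proof}

\section{Orthogonal $G$--spectra, fixed points and localization}\label{section:spectra}

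Let $\GSp$ be the category of orthogonal $G$--spectra indexed on a complete universe, with the stable model structure of \cite[III.4]{MM}. As a symmetric monoidal category, it is equivalent to the category of orthogonal spectra with a $G$--action \cite[V.1.5]{MM}, and we identify the two. The value $X(V)$ at a representation $V$ is then the value at the underlying inner product space, with the diagonal action. We write $F_m$ for the left adjoint of evaluation at $\bR^m$. The maps
\begin{equation}\label{eq:cells}
G/K_+\wedge F_mS^{n-1}_+\lra G/K_+\wedge F_mD^n_+
\end{equation}
are among the generating cofibrations, and the fibrant objects are the $\Omega$--$G$--spectra.

For $K\leq G$, the fixed point spectrum $X^K$ has $n$th space $X(\bR^n)^K$. The homotopy groups and the geometric fixed point homotopy groups of $X$ are
\[
\pi_q^KX=\operatorname*{colim}_V\,[S^{q+V},X(V)]^K,\qquad
\Phi_q^KX=\operatorname*{colim}_V\,[S^{q+V^K},X(V)^K].
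\]
Here $V$ runs over the finite dimensional subrepresentations of a complete $K$--universe, and is required to contain $\bR^{-q}$ if $q<0$. Including the terms with trivial $V$, and then restricting maps to fixed points, defines a natural map
\[
\kappa_X\colon\ \pi_*(X^K)\lra\pi_*^KX\lra\Phi_*^KX.
\]
The first arrow is an isomorphism if $X$ is an $\Omega$--$G$--spectrum.

Call a functor to graded abelian groups \emph{homological} if it takes wedges to sums, Hurewicz cofibre sequences to long exact sequences, and sequential colimits along Hurewicz cofibrations to colimits. The functors $\pi_*^K$ are homological \cite[III.3]{MM}. We use three standard properties of geometric fixed points.

\begin{itemize}
\item[(F1)] \emph{Isotropy separation} \cite[Proposition 3.3.8]{Schwede}. Let $\cP$ be the family of proper subgroups of $K$. The map $\pi_*^KX\to\Phi_*^KX$ is naturally isomorphic to $\pi_*^KX\to\pi_*^K(\widetilde E\cP\wedge X)$. In particular $\Phi_*^K$ is homological, and the map is an isomorphism if $\pi_*^LX=0$ for all $L\in\cP$.
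\item[(F2)] \emph{Detection} \cite[Proposition 3.3.10]{Schwede}. A map of $G$--spectra is a stable equivalence if and only if it is a $\Phi_*^K$--isomorphism for every $K\leq G$.
\item[(F3)] \emph{Products} (\cite[II.9]{LMS}, \cite[V.4]{MM}). We have $\Phi^K_*=\pi_*\Phi^K$ for an exact functor $\Phi^K$ from the homotopy category of $G$--spectra to that of spectra. This functor preserves sums and smash products, sends $\Sigma^\infty Z$ to $\Sigma^\infty Z^K$, and up to isomorphism depends only on the conjugacy class of $K$.
\end{itemize}

For a cofibrant $G$--spectrum $E$ there is a model structure $L_E(\GSp)$ with the same cofibrations as $\GSp$, in which $f$ is a weak equivalence when $E\wedge f$ is a stable equivalence \cite[IV.6.3]{MM}. A fibrant object $X$ is an $\Omega$--$G$--spectrum with $[Y,X]^G_*=0$ whenever $E\wedge Y\simeq\ast$. This model structure is monoidal, since the unit is cofibrant and the cofibre of a pushout product of cofibrations is the smash product of their cofibres. We take for $E$ a cofibrant model $e\bS_\bQ$ of the mapping telescope of $e$ on the rational sphere $\bS_\bQ$.

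\begin{prop}\label{prop:local}
In the model category $\LG$:
\begin{enumerate}
\item a map $f$ is a weak equivalence if and only if $\Phi_*^H(f)\otimes\bQ$ is an isomorphism;
\item if $X$ is fibrant, then $\kappa_X\colon\pi_*(X^H)\to\Phi_*^HX$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
By (F3), $\Phi^K(e\bS_\bQ)$ is the telescope of multiplication by $d_K(e)$ on the non-equivariant rational sphere. So, by Lemma \ref{lem:support} and (F3), $\Phi_*^K(e\bS_\bQ\wedge X)$ is naturally isomorphic to $\Phi_*^HX\otimes\bQ$ if $K$ is conjugate to $H$, and is zero otherwise. Part 1 now follows from (F2).

For Part 2, let $L$ be a proper subgroup of $H$. It has smaller dimension or fewer components than $H$, and no conjugate of $H$ lies in it. Thus $(G/L)^H=\emptyset$, and $e\bS_\bQ\wedge G/L_+\simeq\ast$ by Part 1. As $X$ is fibrant, $\pi_*^LX=[G/L_+,X]^G_*=0$. Now apply (F1) and the fact that $X$ is an $\Omega$--$G$--spectrum.
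\end{proof}

\section{A change--of--group adjunction from $W$ to $G$}\label{section:adjunction}

We first fix the model structure on objects with an action. If $\cC$ is a cofibrantly generated symmetric monoidal model category, then $\cC[W]$ has a model structure whose weak equivalences and fibrations are those of the underlying objects \cite[Theorem 11.6.1]{Hirschhorn}. Its generating (acyclic) cofibrations are the maps $W\cdot i=\coprod_Wi$, for $i$ a generating (acyclic) cofibration of $\cC$. In particular the forgetful functor preserves cofibrations. We give $\cC[W]$ the product of $\cC$ with the diagonal action. The pushout product of $W\cdot i$ and $W\cdot j$ is a coproduct of copies of $W\cdot(i\,\square\,j)$, and the unit axiom can be checked in $\cC$. So $\cC[W]$ is a symmetric monoidal model category.

We apply this to $\SpO_\bQ=L_{\bS_\bQ}\SpO$, which is cofibrantly generated because it is the localization of $\SpO$ at a set of maps, namely the maps of prime degree on spheres of all dimensions. The weak equivalences of $\SpO_\bQ[W]$ are the $\pi_*\otimes\bQ$--isomorphisms, and its generating cofibrations are
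\begin{equation}\label{eq:freecells}
W_+\wedge F_mS^{n-1}_+\lra W_+\wedge F_mD^n_+ .
\end{equation}

The group $W$ acts on the right of $G/H$ by $gH\cdot nH=gnH$. Define
\[
\Lambda\colon\SpO[W]\lra\GSp,\qquad \Lambda A=G/H_+\wedge_WA,
\]
levelwise. A $G$--map $f\colon\Lambda A\to X$ corresponds to the $W$--map $f^\flat\colon A\to X^H$ given by $f^\flat(a)=f[H,a]$, so $\Lambda$ is left adjoint to $(-)^H$. The right adjoint is lax symmetric monoidal, by means of the identity $\bS=\bS^H$ and the maps $X^H\wedge Y^H\to(X\wedge Y)^H$ induced by the inclusions of fixed points. Smashing together units of the adjunction therefore gives maps
\[
\eta_k\colon A_1\wedge\dots\wedge A_k\lra(\Lambda A_1\wedge\dots\wedge\Lambda A_k)^H\qquad(k\geq0),
\]
where $\eta_0$ is the identity of $\bS$. We need the following lemma for $k=0,1,2$.

\begin{lem}\label{lem:key}
If $A_1,\dots,A_k$ are cofibrant in $\SpO_\bQ[W]$, then
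\[
\theta_k=\kappa\circ\pi_*(\eta_k)\colon\ \pi_*(A_1\wedge\dots\wedge A_k)\lra\Phi_*^H(\Lambda A_1\wedge\dots\wedge\Lambda A_k)
\]
is an isomorphism.
\end{lem}
\begin{proof}
Both $\Lambda$ and smashing with a fixed spectrum preserve colimits and smash products with spaces, and hence Hurewicz cofibrations. So both sides are homological in each variable. The map $\theta_k$ is natural and commutes with suspension, hence with connecting maps. A cofibrant object is a retract of a sequential cell complex built from the maps \eqref{eq:freecells}, and the filtration quotients of such a complex are wedges of spectra $W_+\wedge F_mS^n$. By the five lemma and passage to colimits, one variable at a time, we may assume that $A_i=W_+\wedge F_{m_i}S^{n_i}$ for every $i$.

Put $m=\sum m_i$, $n=\sum n_i$ and $T=F_mS^n$. Then $\eta_k$ is given by the inclusion
\[
A=(W^k)_+\wedge T\ \subseteq\ ((G/H)^k)_+\wedge T=X.
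\]
The space $T(V)$ is the $n$--fold suspension of the Thom space of pairs $(\varphi,v)$, where $\varphi\colon\bR^m\to V$ is a linear isometric embedding and $v\in V$ is orthogonal to its image. Such a pair is fixed by $H$ exactly when $v$ and the image of $\varphi$ lie in $V^H$. Hence $T(V)^H=T(V^H)$. Since also $(G/H)^H=W$, we obtain
\[
X(V)^H=A(V^H),
\]
compatibly with the structure maps. Thus $\Phi^H_qX=\operatorname{colim}_V[S^{q+V^H},A(V^H)]=\pi_qA$, and this identification is $\theta_k$.
\end{proof}

\begin{thm}\label{thm:onestep}
The adjunction
\[
\xymatrix{
\Lambda\ :\ \SpO_\bQ[W]\ \ar@<+1ex>[r] & \ \LG\ :\ (-)^H \ar@<+0.5ex>[l]
}
\]
is a symmetric monoidal Quillen equivalence.
\end{thm}
\begin{proof}
\emph{Quillen pair.} The functor $\Lambda$ takes the maps \eqref{eq:freecells} to maps of the form \eqref{eq:cells}, so it preserves cofibrations. If $A\to B$ is an acyclic cofibration, then $B/A$ is cofibrant, and Lemma \ref{lem:key} gives
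\[
\Phi_*^H(\Lambda B/\Lambda A)\otimes\bQ\cong\pi_*(B/A)\otimes\bQ=0.
\]
So $\Lambda A\to\Lambda B$ is a weak equivalence, by Proposition \ref{prop:local}(1).

\emph{Quillen equivalence.} Let $A$ be cofibrant and let $f\colon\Lambda A\to X$ be any map of $G$--spectra. The naturality of $\kappa$ gives a commutative square
\[
\xymatrix@C=4pc{
\pi_*A\ar[r]^-{\pi_*(f^\flat)}\ar[d]_{\theta_1}^{\cong} & \pi_*(X^H)\ar[d]^{\kappa_X}\\
\Phi_*^H\Lambda A\ar[r]^-{\Phi_*^H(f)} & \Phi_*^HX.
}
\]
By Proposition \ref{prop:local}(1), it follows that
\begin{equation}\label{eq:criterion}
f\text{ is a weak equivalence}\iff\kappa_X\circ\pi_*(f^\flat)\text{ is a rational isomorphism.}
\end{equation}
If $X$ is fibrant, then $\kappa_X$ is an isomorphism by Proposition \ref{prop:local}(2). In that case $f$ is a weak equivalence if and only if $f^\flat$ is one, which is the definition of a Quillen equivalence.

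\emph{Monoidality.} Let $A$ and $B$ be cofibrant, so that $A\wedge B$ is cofibrant. The map $f\colon\Lambda(A\wedge B)\to\Lambda A\wedge\Lambda B$ is defined by $f^\flat=\eta_2$. Hence $\kappa\circ\pi_*(f^\flat)=\theta_2$, and $f$ is a weak equivalence by Lemma \ref{lem:key} and \eqref{eq:criterion}. For a cofibrant replacement $c\colon\bS^c\to\bS$ in $\SpO_\bQ[W]$, the map $f\colon\Lambda\bS^c\to\bS$ has $f^\flat=c$. Hence $\kappa\circ\pi_*(f^\flat)=\theta_0\circ\pi_*(c)$, and $f$ is a weak equivalence for the same reason.
\end{proof}

This completes the equivariant part of the proof of Theorem \ref{thm:main}. The rest of this section relates it to \cite{Ked} and is not used later.

The functor $\Lambda$ is inflation to $N$ followed by induction to $G$. Induction need not be left Quillen between the categories localized at $H$ \cite[Proposition 4.5]{Ked}. The obstruction comes from orbits $N/H'$ with $H'\neq H$ conjugate to $H$ in $G$. We never meet it, because inflations of cofibrant objects are built from the orbit $N/H$ alone. A comparison by strong monoidal functors, including the restriction equivalence of \cite[Section 4]{Ked}, follows by applying Theorem \ref{thm:onestep} twice.

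\begin{cor}\label{cor:strong}
The subgroup $H$ is exceptional in $N$. If $e'$ is its idempotent, then inflation and restriction
\[
\SpO_\bQ[W]\xrightarrow{\ \epsilon^*\ }L_{e'\bS_\bQ}(\NSp)\xleftarrow{\ i^*\ }\LG
\]
are the left adjoints of strong symmetric monoidal Quillen equivalences.
\end{cor}
\begin{proof}
Put $e'=|W|^{-1}[N/H]\cdot i^*e$. For $K\leq N$, Lemma \ref{lem:support} shows that $d_K(e')$ is $1$ if $K=H$ and $0$ otherwise. So $H$ is exceptional in $N$. Theorem \ref{thm:onestep} for $N$ is the claim about $\epsilon^*=N/H_+\wedge_W-$, which is strong symmetric monoidal. The functor $i^*$ is a strong symmetric monoidal left adjoint and preserves cofibrations \cite[V.2]{MM}. It preserves weak equivalences by Proposition \ref{prop:local}(1). For cofibrant $A$, the inclusion $\epsilon^*A\to i^*\Lambda A$ commutes with the isomorphisms $\theta_1$ for $N$ and $G$, so it is a weak equivalence. As $\epsilon^*$ and $\Lambda$ induce equivalences of homotopy categories, so does $i^*$.
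\end{proof}

\section{The monoidal algebraic model}\label{section:monoidal}

\subsection{The algebraic category}
The category $\Ch(\bQ[W]\md)$ is $\Ch(\bQ)[W]$. The model structure of Section \ref{section:adjunction} on it is the projective one: the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections. The product is $\otimes_\bQ$ with the diagonal action.

\subsection{Comparison with chain complexes}
We quote the usual non-equivariant comparison. Write $\SpS_\bQ$ for symmetric spectra of simplicial sets, localized at the rational equivalences. Write $\SpS(s\bQ\md)$ and $\SpS(\Ch^+_\bQ)$ for symmetric spectra in simplicial vector spaces and in non-negatively graded chain complexes.

\begin{thm}[\cite{MMSS}, \cite{Shipley}]\label{thm:shipley}
There is a zig-zag of symmetric monoidal Quillen equivalences between cofibrantly generated symmetric monoidal model categories, with left adjoints
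\[
\SpO_\bQ\leftarrow\SpS_\bQ\to\mathrm H\bQ\md\to\SpS(s\bQ\md)\leftarrow\SpS(\Ch^+_\bQ)\to\Ch(\bQ).
\]
\end{thm}

The first arrow is the rationalization of the comparison of symmetric and orthogonal spectra in \cite{MMSS}; see also \cite[Section 7]{SSMonoidal}. The second is $\mathrm H\bQ\wedge-$, which is a Quillen equivalence because $\bS\to\mathrm H\bQ$ is a rational equivalence. The last three are \cite[Proposition 2.10]{Shipley} over $\bQ$; for their symmetry see also \cite{ShipleyNote}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each adjunction $\cC\rightleftarrows\cD$ in Theorem \ref{thm:shipley} induces an adjunction $\cC[W]\rightleftarrows\cD[W]$, given by the same functors and the same monoidal structure maps. Forgetting the action creates weak equivalences and fibrations, and preserves cofibrant objects, the monoidal product and the unit. So every condition in the definition of a symmetric monoidal Quillen equivalence for the new adjunction follows from the same condition for the old one. This connects $\Ch(\bQ[W]\md)$ to $\SpO_\bQ[W]$, and Theorem \ref{thm:onestep} connects the latter to $\LG$.
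\end{proof}

\subsection{Finite groups}
We use the splitting theorem of Barnes \cite[Theorem 4.4]{BarnesSplitting}: if $1=e_1+\dots+e_r$ is a decomposition into orthogonal idempotents of $\A(G)\otimes\bQ$, then the diagonal functor
\[
L_{\bS_\bQ}(\GSp)\lra\prod_{j=1}^rL_{e_j\bS_\bQ}(\GSp)
\]
is the left adjoint of a strong symmetric monoidal Quillen equivalence.

\begin{proof}[Proof of Corollary \ref{cor:finite}]
For finite $G$, the maps $d_H$ identify $\A(G)\otimes\bQ$ with $\prod_{(H)}\bQ$. So every subgroup is exceptional, and the idempotents of the conjugacy classes are orthogonal with sum $1$. Apply the splitting theorem, and then Theorem \ref{thm:main} to each factor.
\end{proof}

\end{document}
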